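\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{coro}[defi]{Corollary}

\begin{document}

\title{Normalizers and idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bourn and Gray that a pointed finitely complete category has normalizers exactly when its kernel functor is fibrant on monomorphisms. Once split extensions are viewed as idempotents, both directions can be read off a single binary relation.
\end{abstract}

\subsection*{Introduction}

When a group $B$ acts on a group $X$, the stabilizer in $B$ of a subgroup $U\subset X$ can be recovered from the normalizer of $U$ in $X\rtimes B$. Conversely, a normalizer is a stabilizer for the action by conjugation. Bourn and Gray \cite{BG}, working with a variant of the categorical normalizers of \cite{G14}, proved that this correspondence needs only finite limits and a zero object. Such a category $\mathbb E$ has normalizers if and only if the functor $K:KPt\mathbb E\to\mathbb E$, which sends a split extension to its kernel, has cartesian maps above all monomorphisms. This is their Theorem 1.13 (Theorem 2.8 in the journal version).

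Their proof first compares normalizers with cartesian maps into the special split extensions $J(T)=(T\rightarrowtail T\times T\rightleftarrows T)$. It then embeds an arbitrary split extension in a special one, and transfers cartesian maps by a lemma on functors creating pullbacks. Related results were later derived from monads, by Gray \cite{G17} for action representability and by Bourn \cite{B21} in the non-pointed setting, where the characterization assumes protomodularity. The recent papers \cite{G26} and \cite{CG} still go through the constructions of \cite{BG}.

We replace a split extension by the idempotent $e$ of its middle object $T$, and a normalizer by a relation $R$ on $T$ which is \emph{not required to be symmetric or transitive} (Proposition \ref{crit}). In one direction, the cartesian map into any split extension is then the inclusion of
\[
\{x\in T\mid ex\mathrel{R}x\},
\]
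so the special case, the embedding and the transfer lemma are no longer needed. In the other direction, the cartesian property gives at once the containment required of a normalizer, and this containment, applied to $R$ itself, gives symmetry and transitivity. No structure maps have to be constructed.

Several ingredients are taken from \cite{BG}: the kernel pair argument of Lemma \ref{mono}, the extension $J(T)$, and the use of kernel equivalence relations of split epimorphisms as test objects. The passage from split epimorphisms to idempotents is standard. Our contribution is the criterion of Proposition \ref{crit} and the direct proof it allows.

The plan is as follows.\\
Section 1 contains the whole proof of the characterization and quotes no earlier result. Sections 2 and 3 recover its two consequences for protomodular categories, action accessibility and the B-C facc property, from one application of the theorem.

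\section{Normalizers and split extensions}

Let $\mathbb E$ be pointed and finitely complete. An \emph{element} of an object $T$ is a map with codomain $T$, and it belongs to a subobject when it factors through it. Every subobject written with braces below is a finite limit, and inclusions of subobjects can be tested on elements.

\subsection{Normalizers}

The \emph{zero class} of a relation $S\subset Y\times Y$ is $\{y\mid 0\mathrel{S}y\}$. A subobject $U$ is \emph{normal} to an equivalence relation $S$ \cite{B00} when any two elements of $U$ are related, and anything related to an element of $U$ lies in $U$. Since $0\in U$, this just says that $U$ is the zero class of $S$.

Fix a monomorphism $v:U\rightarrowtail T$. A \emph{decomposition} of $v$ is a diagram $U\stackrel{u}{\to}Y\stackrel{w}{\to}T$ with $wu=v$. A morphism of decompositions is a map $f:Y\to Y'$ with $fu=u'$ and $w'f=w$.

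\begin{defi}[\cite{BG}]
Let $\mathcal N(v)$ be the category of decompositions of $v$ equipped with an equivalence relation $S$ on $Y$ whose zero class is $u$; its morphisms are those sending $S$ into $S'$. A \emph{normalizer} of $v$ is a terminal object of $\mathcal N(v)$. The category $\mathbb E$ \emph{has normalizers} if every monomorphism has one.
\end{defi}

\subsection{Split extensions as idempotents}\label{idem}

A split extension $\xi=(k,a,b)$ consists of a map $a:T\to B$, a section $b$ of $a$, and a kernel $k:K\xi\rightarrowtail T$ of $a$. We call $T$ its middle object and $B$ its base. A \emph{lifting} of $m:U\to K\xi$ is a morphism of split extensions $\xi'\to\xi$ which is $m$ on kernels. A morphism of liftings is a morphism over $\xi$ which is $1_U$ on kernels. A terminal lifting is called \emph{$K$-cartesian}; this is the property used in \cite{BG}, and named precartesian in \cite{G26}. The functor $K$ is \emph{fibrant on monomorphisms} if, for every $\xi$, every monomorphism $U\rightarrowtail K\xi$ has a terminal lifting.

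\begin{defi}
Let $e$ be an idempotent on $T$ with $ev=0$. Let $\mathcal L(v,e)$ be the category of decompositions of $v$ equipped with an idempotent $\varepsilon$ on $Y$ whose kernel is $u$ and which satisfies $w\varepsilon=ew$; its morphisms are those commuting with the idempotents.
\end{defi}

A split extension $(k,a,b)$ gives the idempotent $ba$, with kernel $k$. Every idempotent arises in this way, since it splits through its equalizer with the identity. A map $w$ between middle objects underlies a morphism $\xi'\to\xi$ if and only if $wb'a'=baw$. That morphism is then unique: it is $awb'$ on bases and the restriction of $w$ on kernels.

Hence the category of liftings of $m:U\rightarrowtail K\xi$ is equivalent to $\mathcal L(km,ba)$, and every pair $(v,e)$ with $ev=0$ has the form $(km,ba)$. So \emph{$K$ is fibrant on monomorphisms if and only if every $\mathcal L(v,e)$ has a terminal object}.

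\begin{lemma}\label{mono}
In a terminal object of $\mathcal N(v)$ or of $\mathcal L(v,e)$, the map $w:Y\to T$ is a monomorphism.
\end{lemma}
\begin{proof}
Give $\{(y,y')\mid wy=wy'\}$ the componentwise relation, respectively the componentwise idempotent. Its zero class, respectively its kernel, consists of the pairs $(ux,ux')$ with $vx=vx'$. As $v$ is monic, this is $(u,u)$. We thus have an object of the same category, and the two projections are morphisms from it to the terminal object. So they are equal.
\end{proof}

\subsection{The characterization}

\begin{prop}\label{crit}
A monomorphism $v:U\rightarrowtail T$ has a normalizer if and only if there is a relation $R\subset T\times T$ such that:
\begin{enumerate}
\item[\rm(R1)] $0\mathrel{R}y$ if and only if $y\in U$;
\item[\rm(R2)] $x\mathrel{R}y$ implies $x\mathrel{R}x$;
\item[\rm(R3)] for every $(Y,u,w,S)$ in $\mathcal N(v)$, $y\mathrel{S}y'$ implies $wy\mathrel{R}wy'$.
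\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{mono}, a normalizer is an equivalence relation on a subobject of $T$. Viewed in $T\times T$, it satisfies (R1)--(R3) by definition.

Conversely, let $R$ be given. Call two elements of the object $R$ equivalent when their first components agree. By (R1) the zero class is $(0,v):U\to R$. Together with the second projection $R\to T$, this is an object of $\mathcal N(v)$, for which (R3) reads:
\[
x\mathrel{R}y\ \text{ and }\ x\mathrel{R}z\quad\Longrightarrow\quad y\mathrel{R}z.
\]
By (R2) we may take $z=x$, so $R$ is symmetric, and therefore also transitive. Thus $R$ is an equivalence relation on $X=\{x\mid x\mathrel{R}x\}$, with zero class $U$. For any $(Y,u,w,S)$ in $\mathcal N(v)$, condition (R3) and the reflexivity of $S$ show that $w$ factors through $X$ and sends $S$ into $R$. Since $X\to T$ is monic, this factorization is a morphism of $\mathcal N(v)$, and the only one.
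\end{proof}

\begin{theo}[Bourn--Gray]\label{main}
A pointed finitely complete category has normalizers if and only if $K$ is fibrant on monomorphisms.
\end{theo}
\begin{proof}
Suppose that $v:U\rightarrowtail T$ has a normalizer, and take $R$ as in Proposition \ref{crit}. Given an idempotent $e$ on $T$ with $ev=0$, put
\[
P=\{x\in T\mid ex\mathrel{R}x\}.
\]
By (R2) and $e^2=e$, the map $e$ restricts to $P$. The kernel of the restriction is $\{x\mid ex=0,\ 0\mathrel{R}x\}$, which is $U$ by (R1). So $P$ is an object of $\mathcal L(v,e)$. Let $(Y,u,w,\varepsilon)$ be any other. The equivalence relation ``$\varepsilon y=\varepsilon y'$'' has zero class $u$ and relates $\varepsilon y$ to $y$, so (R3) gives $ewy=w\varepsilon y\mathrel{R}wy$. Thus $w$ factors through $P$. As $P\to T$ is monic, the factorization is a morphism of $\mathcal L(v,e)$ and is unique. Hence $P$ is terminal.

Suppose now that $K$ is fibrant on monomorphisms, and let $v:U\rightarrowtail T$ be given. Consider the idempotent $e(x,y)=(x,x)$ on $T\times T$ and the monomorphism $(0,v):U\rightarrowtail T\times T$. By Lemma \ref{mono}, the terminal object of $\mathcal L((0,v),e)$ is a subobject $R\subset T\times T$. It is stable under $e$, which is (R2), and the restriction of $e$ has kernel $(0,v)$, which is (R1). For $(Y,u,w,S)$ in $\mathcal N(v)$, the idempotent $(y,y')\mapsto(y,y)$ on $S$ has kernel $(0,u)$. So the map $(y,y')\mapsto(wy,wy')$ makes $S$ an object of $\mathcal L((0,v),e)$. This map therefore factors through $R$, which is (R3). By Proposition \ref{crit}, $v$ has a normalizer.
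\end{proof}

\noindent\textbf{Example.}
For groups, $x\mathrel{R}y$ means that $x$ normalizes $U$ and $x^{-1}y\in U$. If $T=X\rtimes B$, $U\subset X$, and $e$ is the projection onto $B$, then $P=U\rtimes B_U$, where $B_U$ is the stabilizer of $U$ in $B$.

\section{Action accessibility}

In the rest of the paper, $\mathbb C$ is a pointed finitely complete category with normalizers which is \emph{protomodular}, meaning that the split short five lemma holds. We use three standard properties of pointed protomodular categories \cite{BB}:
\begin{enumerate}
\item[(P1)] a morphism of split extensions which is invertible on kernels is a pullback of split epimorphisms;
\item[(P2)] the kernel and the section of a split extension are jointly epimorphic;
\item[(P3)] every reflexive relation is an equivalence relation.
\end{enumerate}
If $\xi$ has base $Y$ and $g:B\to Y$ is a map, $g^*\xi$ denotes the pullback extension, with base $B$ and kernel $K\xi$.

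\subsection{Comparing two split extensions}

Both consequences come from lifting the graph of a map between kernels. Gray uses this device in the presence of generic split extensions \cite[Lemma 2.1 and Corollary 3.7]{G26}; these are not assumed here.

\begin{prop}\label{graph}
Let $\xi$ and $\eta$ be split extensions with bases $Y$ and $Y'$, and let $f:K\xi\to K\eta$ be any map. There is a relation $H\subset Y\times Y'$ such that $(g,h):B\to Y\times Y'$ belongs to $H$ if and only if some morphism $g^*\xi\to\eta$ is $f$ on kernels and $h$ on bases.
\end{prop}
\begin{proof}
Theorem \ref{main} gives a terminal lifting $\theta\to\xi\times\eta$ of the monomorphism $(1,f)$. It is monic on middle objects by Lemma \ref{mono}, hence also on bases. Let $(r_0,r_1):H\rightarrowtail Y\times Y'$ be its base component.

A morphism $g^*\xi\to\eta$ as in the statement, paired with the projection $g^*\xi\to\xi$, is a lifting of $(1,f)$. It factors through $\theta$, so $(g,h)\in H$. Conversely, let $(g,h)=(r_0j,r_1j)$. Since $\theta\cong r_0^*\xi$ by (P1), the composite $g^*\xi\cong j^*\theta\to\theta\to\eta$ is the required morphism.
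\end{proof}

\subsection{Faithful quotients}

A split extension is \emph{faithful} when any two parallel morphisms into it which are the identity on kernels coincide. The category is \emph{action accessible} \cite{BJ} when every split extension has a morphism into a faithful one which is the identity on kernels. The quotient used below is that of \cite[Section 3]{BG}; a sharper result is in \cite{G15}.

We need the Barr--Kock theorem \cite{BB}: in a regular category, a commutative square whose horizontal maps are regular epimorphisms is a pullback, provided that the induced square formed by the first projections of their kernel pairs is a pullback.

\begin{coro}[{\cite[Proposition 3.4]{BG}}]
If $\mathbb C$ is moreover exact, it is action accessible.
\end{coro}
\begin{proof}
Take $\eta=\xi$ and $f=1$ in the previous proof. The diagonal of $\xi$ factors through $\theta\rightarrowtail\xi\times\xi$. By (P3), $\theta$ is therefore an equivalence relation on the middle object and on the base, and by (P1) its projections to $\xi$ are pullbacks. Taking both quotients gives a morphism $\xi\to\bar\xi$, where $\bar\xi$ has base $Y/H$. This morphism is a pullback by exactness and the Barr--Kock theorem, so we may take it to be the identity on kernels.

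Consider two morphisms $\xi'\to\bar\xi$ which are the identity on kernels, with base components $\bar g$ and $\bar h$. Choose a regular epimorphism $r$ such that $\bar gr$ and $\bar hr$ lift to maps $g$ and $h$ into $Y$. By (P1) there are isomorphisms $g^*\xi\cong r^*\xi'\cong h^*\xi$ which are the identity on kernels and bases. Hence $(g,h)\in H$, so $\bar gr=\bar hr$ and $\bar g=\bar h$. By (P2) the two morphisms are equal, and $\bar\xi$ is faithful.
\end{proof}

\section{B-C facc categories}

Let $Pt_Y\mathbb C$ be the category of split epimorphisms with base $Y$. Two of its maps $h:B\to T$ and $v:V\to T$ \emph{commute} when some map $B\times_YV\to T$ of $Pt_Y\mathbb C$ restricts to $h$ and $v$ along the canonical injections. A \emph{centralizer} of $v$ is a terminal map commuting with $v$. The category $\mathbb C$ is \emph{fibrewise algebraically cartesian closed} (facc) \cite{BGexp} when subobjects have centralizers in every $Pt_Y\mathbb C$. It is \emph{B-C facc} when, in addition, all change of base functors preserve them.

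In \cite{BG} the next result is reached through action distinctive categories, centralizers of normal subobjects, and normalizers in the fibres. Proposition \ref{graph} lets us avoid all three.

\begin{theo}[{\cite[Theorem 4.7]{BG}}]
A pointed finitely complete protomodular category with normalizers is B-C facc.
\end{theo}
\begin{proof}
Let $v$ be a map in $Pt_Y\mathbb C$ from $(p,s):V\rightleftarrows Y$ to $(q,t):T\rightleftarrows Y$. Let $\xi$ be the split extension given by $(p,s)$. Let $\eta$ be given by the first projection $T\times_YT\to T$ and the diagonal, so that $K\eta=\ker q$. Let $f:\ker p\to\ker q$ be the restriction of $v$. With $H\subset Y\times T$ as in Proposition \ref{graph}, put
\[
Z=\{x\in T\mid (qx,x)\in H\}.
\]
For any map $h:B\to T$ of $\mathbb C$, regard $B$ as an object over $Y$ through $qh$. A morphism $(qh)^*\xi\to\eta$ with base component $h$ has the form $(b,x)\mapsto(hb,\varphi(b,x))$. So $h\in Z$ if and only if there is a map $\varphi:B\times_YV\to T$ over $Y$ with
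\begin{equation}\label{coop}
\varphi(b,sqhb)=hb\quad(b\in B),\qquad \varphi(0,x)=vx\quad(x\in\ker p).
\end{equation}
Taking $\varphi(y,x)=vx$ shows that $t\in Z$, so $Z$ is a subobject of $T$ in $Pt_Y\mathbb C$.

Suppose that $h$ is a map of $Pt_Y\mathbb C$, and let $\sigma:Y\to B$ be the section of $B$. The first equation in (\ref{coop}) says that $\varphi$ restricts to $h$, and it implies that $\varphi(\sigma px,x)=vx$ for $x=sy$. By (P2), the second equation is then equivalent to $\varphi(\sigma px,x)=vx$ for all $x\in V$, which says that $\varphi$ restricts to $v$. So $h$ factors through $Z$ exactly when it commutes with $v$, and $Z$ is the centralizer of $v$.

Finally, change base along a map $Y'\to Y$ to obtain $v':V'\to T'$, and let $Z'$ be the subobject constructed from $v'$. For a map $(g,h):B\to T'=Y'\times_YT$ we have $B\times_{Y'}V'\cong B\times_YV$. The maps from this object to $T'$ over $Y'$ are the maps $(b,x)\mapsto(gb,\varphi(b,x))$ with $\varphi$ over $Y$. Such a map satisfies (\ref{coop}) for $(g,h)$ and $v'$ if and only if $\varphi$ satisfies it for $h$ and $v$. Hence $Z'=Y'\times_YZ$.
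\end{proof}

\noindent MSC: 18A05; 18D30; 18E13

\noindent Keywords: Normalizer; Split extension; Idempotent; Kernel functor; Protomodular category; Centralizer

\end{document}
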